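\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bk}{\Bbbk}
\newcommand{\AntiPL}{\mathsf{AntiPreLie}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
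\newcommand{\lf}{\mathrm{l}}
\newcommand{\rt}{\mathrm{r}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}

\title{Lie elements and Lie subalgebras of anti-pre-Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Lie identities of anti-pre-Lie algebras over every commutative ring in which $2$ is invertible: they are the consequences of three times the standard identity of degree five. Along the way, we prove that over all such rings the standard identity is a basis of identities of the Wronskian bracket, which was known in characteristic zero. We then show that over a field of characteristic other than two and three the standard identity does not guarantee that a Lie algebra embeds into an anti-pre-Lie algebra. In fact, no system of quasi-identities in finitely many variables characterises the Lie algebras that do embed.
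\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Following Liu and Bai \cite{LiuBai}, one calls an algebra $(A,\circ)$ \emph{anti-pre-Lie} if its product and its commutator $[x,y]=x\circ y-y\circ x$ are related by
\begin{align}
&x\circ(y\circ z)-y\circ(x\circ z)=[y,x]\circ z,\label{eq:AP1}\\
&[x,y]\circ z+[y,z]\circ x+[z,x]\circ y=0.\label{eq:AP2}
\end{align}
The commutator is then a Lie bracket, which gives a morphism of operads $\kappa\colon\Lie\to\AntiPL$. A commutative algebra with a derivation becomes anti-pre-Lie under the product
\begin{equation}\label{eq:model}
a\circ b=-ab'-2a'b,
\end{equation}
whose commutator is the \emph{Wronskian bracket} $ab'-a'b$ of vector fields on the line.

Bai, Dotsenko, Liu and Wang \cite[Theorem~2.8]{BDLW} proved that in characteristic zero $\kappa$ is injective in arities at most four, and that its kernel in arity five is generated by the standard polynomial
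\[
\st_5(x_1,x_2,x_3,x_4;x_5)=\sum_{\sigma\in S_4}\sgn(\sigma)[x_{\sigma(1)},[x_{\sigma(2)},[x_{\sigma(3)},[x_{\sigma(4)},x_5]]]].
\]
This polynomial had appeared in related settings in the work of Filippov \cite{Filippov} on antiderivations and of Dzhumadil'daev and Zusmanovich \cite{DZ} on commutative $2$-cocycles. The authors of \cite{BDLW} noticed that $\kappa$ is injective in characteristic three, and conjectured that in characteristic zero $\st_5$ generates the whole kernel. Dotsenko, Petukhov, Wang and Zhang \cite[Theorem~1.1, Corollary~6.8]{DPWZ} proved that conjecture by showing that in characteristic zero all identities of vector fields on the line follow from $\st_5$; they report an independent proof of the latter fact by Hao and Chen. It was also asked in \cite[\S4.1.1]{BDLW} whether there are constraints, other than the standard identity, on Lie algebras that embed into anti-pre-Lie algebras. For the more restrictive problem of embedding into a differential algebra with the Wronskian bracket, Dotsenko, Mashurov and Sartayev \cite{DMS} found a counterexample in characteristic zero.

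This paper has two aims: to describe the kernel of $\kappa$ without the assumption of characteristic zero, and to answer the question about embeddings.

In the first part, we prove that over any commutative ring containing $\frac12$ all identities of the Wronskian bracket, multilinear or not, follow from $\st_5$ (Theorem~\ref{thm:wronskian} and Corollary~\ref{cor:rings}). We use the two reductions of \cite[Sections~4 and~5]{DPWZ}, namely the filtration of the integrability algebra by the order in one variable, and alternation in two variables. They show that a new multilinear identity would have to be symmetric modulo the old ones. In characteristic zero this is enough. In positive characteristic it is not: a symmetric identity cannot be excluded by averaging, and identities need not follow from multilinear ones. Our new ingredient deals with both difficulties. We realise Wronskian Lie polynomials as the sections of a sheaf on a projective space and bound the regularity of that sheaf. From this we deduce that the new identities of any given degree are generated, under linear changes of variables, by identities that are linear and skew-symmetric in two of their variables.

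In the second part, we obtain our main result (Theorem~\ref{thm:kernel}): over any commutative ring containing $\frac12$,
\[
\ker\kappa=(3\,\st_5).
\]
We then show that over a field of characteristic other than two and three there are infinitely many further constraints on Lie subalgebras (Theorem~\ref{thm:embedding}). For every $N$, we construct a finite-dimensional nilpotent Lie algebra which satisfies the standard identity and embeds into no anti-pre-Lie algebra, although all its $N$-generated subalgebras embed. The same examples strengthen the counterexample of \cite{DMS}. Our results do not cover characteristic two, where the kernel of $\kappa$ is different.

Section~\ref{sec:wronskian} treats the Wronskian bracket and Section~\ref{sec:apl} treats anti-pre-Lie algebras. Section~\ref{sec:open} lists the questions we leave open, and Appendix~\ref{app} contains two computations in Lie algebras.

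Unless a ring is mentioned, we work over a field $\bk$ of characteristic different from two. We write $\cyc$ for the sum over cyclic permutations of $a,b,c$, and $\Alt_4$ for the signed sum over permutations of $x_1,\dots,x_4$.

\section{The Wronskian bracket and its identities}\label{sec:wronskian}

In this section, we first use sheaf cohomology to locate generators for the relations between Wronskian Lie polynomials. We then compute the relations of that particular form, and obtain a basis of identities.

\subsection{Differential polynomials}

Let $X$ be a set of $d$ letters, $2\le d<\infty$, and let $V$ be its linear span. Let $\bk\{X\}$ be the polynomial algebra on the symbols $x^{(j)}$, $x\in X$, $j\ge0$, with its derivation $\partial\colon a\mapsto a'$. The word \emph{degree} refers to the grading in which every $x^{(j)}$ has degree one. Let $L=L(X)$ be the free Lie algebra, and let $W=W(X)$ be the subalgebra of $\bk\{X\}$ generated by $X$ under the Wronskian bracket. We put $J=\ker(L\to W)$ and denote by $T$ the verbal ideal of $L$ generated by $\st_5$. We have $T\subseteq J$: each monomial in the expansion of $\st_5$ contains four derivatives, whereas an alternation in four variables needs at least $0+1+2+3$.

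As in \cite{DPWZ}, the \emph{integrability algebra} $I(\fg)=\bigoplus_m I_m(\fg)$ of a Lie algebra $\fg$ is the quotient of the symmetric algebra $S(\fg)$ by the ideal generated by the elements
\[
q(a,b,c)=a\cdot[b,c]+b\cdot[c,a]+c\cdot[a,b].
\]
These expressions vanish in $\bk\{X\}$, so there is a homomorphism $I(W)\to\bk\{X\}$.

The results of this section about $W$ and $I(W)$ are unaffected by field extensions and pass to subsets of $X$. We therefore assume that $\bk$ is algebraically closed, and enlarge $X$ when convenient.

\subsection{Recollections on regularity}

Let $\PP=\operatorname{Proj}S(V)$, let $U_x\subset\PP$ be the chart $x\ne0$, and let $\cH$ be the kernel of $V\otimes\cO\to\cO(1)$. For $a\ge0$ we have exact sequences of vector bundles
\begin{equation}\label{eq:euler}
0\to\Lambda^{a+1}\cH(-1)\to\Lambda^{a+1}V\otimes\cO(-1)\to\Lambda^a\cH\to0 .
\end{equation}
A coherent sheaf $\cM$ is \emph{$r$-regular} if $H^i(\cM(r-i))=0$ for all $i>0$. In that case $H^i(\cM(m))=0$ whenever $i>0$ and $i+m\ge r$ \cite[Lecture~14]{Mumford}. Extensions of $r$-regular sheaves are $r$-regular. So is a sheaf with a finite left resolution whose $j$-th term is $(r+j)$-regular for every $j\ge0$. Splicing the sequences \eqref{eq:euler} resolves $\Lambda^a\cH$ by the bundles $\Lambda^{a+1+j}V\otimes\cO(-1-j)$, and hence
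\begin{equation}\label{eq:tensor}
\cM\text{ is $r$-regular}\quad\Longrightarrow\quad\Lambda^a\cH\otimes\cM\text{ is $(r+1)$-regular}.
\end{equation}

\subsection{Skew-symmetric generators}

A rational $GL(V)$-module is graded by the degrees in the letters of $X$. We call a vector \emph{skew} if, for some distinct $y,z\in X$, it has degree one in each of $y,z$ and changes sign under their transposition. We call a module \emph{skew-generated} if it is generated by its skew vectors. Since $2$ is invertible, skew vectors lift along surjections. Thus quotients and extensions of skew-generated modules are skew-generated.

\begin{lemma}\label{lem:skew}
Let $a\ge1$ and $n\le d$. Let $\cM$ be a $0$-regular $GL(V)$-equivariant vector bundle on $\PP$ whose local sections have degree $n-a$. Suppose that, for all distinct $x,y\in X$, its sections over $U_x$ involve only nonnegative degrees in $y$. Then $H^0(\Lambda^a\cH\otimes\cM)$ is skew-generated.
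\end{lemma}

\begin{proof}
Put $M_i=H^i(\Lambda^{a+i}\cH\otimes\cM(-i))$ and $N_i=H^i(\cM(-i-1))$. As $H^{i+1}(\cM(-i-1))=0$, the sequences \eqref{eq:euler} give exact sequences
\[
\Lambda^{a+i+1}V\otimes N_i\to M_i\to M_{i+1}\to0 .
\]
Since $M_i=0$ for $a+i\ge d$, it suffices to prove that $\Lambda^{a+i+1}V\otimes N_i$ is skew-generated when $a+i<d$. In that range $i\le d-2$.

Fix $y\in X$. The charts $U_x$ with $x\in X\setminus\{y\}$ cover the complement of a point. The local cohomology of a vector bundle at that point vanishes below degree $d-1$, so $N_i$ embeds into the \v Cech cohomology of this cover. Therefore $N_i$ has only nonnegative degrees in $y$. As $y$ is arbitrary, $N_i$ is a polynomial module \cite[II.A.3]{Jantzen}, that is, the action extends to the monoid $\operatorname{End}(V)$.

It follows that $\Lambda^{a+i+1}V\otimes N_i$ is a quotient of $\Lambda^2V\otimes N$, with $N$ polynomial of degree $n-2$. A weight vector $u\in N$ involves at most $d-2$ letters; choose letters $y,z$ that it does not involve. Then $u$ is fixed by the projection that kills $y$ and $z$, hence by every element of $GL(V)$ that fixes $X\setminus\{y,z\}$. The translates of $y\wedge z$ by those elements span $\Lambda^2V$. So $(y\wedge z)\otimes u$ is a skew vector, and the submodule it generates contains $\Lambda^2V\otimes u$.
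\end{proof}

\subsection{A sheaf of differential polynomials and its regularity}

For $0\ne x\in V$ and $v\in V$, put
\[
\partial_x=x\partial,\qquad v_j=\partial_x^{\,j}(v/x),\qquad B_x=\bk[v_j\mid v\in V,\ j\ge0]\subset\bk\{X\}[x^{-1}].
\]
If $x\in X$, then $B_x$ is a polynomial algebra on the elements $y_j$ with $y\in X\setminus\{x\}$ and $j\ge0$, because $y_j-x^{j-1}y^{(j)}$ involves only lower derivatives of $y$. Since $\partial_y=(y/x)\partial_x$, we have $B_x[x/y]=B_y[y/x]$. Thus the algebras $B_x$ glue to a $GL(V)$-equivariant quasi-coherent sheaf of algebras $\cB$ on $\PP$. Its component $\cB_c$ of degree $c$ is a vector bundle, and $\cB_0=\cO$. We put
\[
\Gamma_m=H^0(\cB(m))=\bigcap_x x^mB_x\subset\bk\{X\}.
\]
The formula $[xf,xg]=x(f\,\partial_xg-g\,\partial_xf)$ shows that $\cB(1)$ is closed under the Wronskian bracket, so $W\subseteq\Gamma_1$. All the sheaves below are graded with coherent components, and statements about their regularity refer to each component.

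Let $\cD$ be the sheaf of formal differential operators from $\cB$ to $\cB(1)$, given by $\cD(U_x)=xB_x[\partial_x]$. It is a right $\cB$-module, and its filtration by the order has the quotients $\cB(j+1)$, $j\ge0$. For $v\in V$, the operator $\ad v=v\partial-v'$ satisfies
\begin{equation}\label{eq:adlocal}
(\ad v)\circ x=x\circ(\partial_x\circ v_0-2v_1).
\end{equation}
So we have a map of right $\cB$-modules
\[
\beta\colon V\otimes\cD\to\cD,\qquad v\otimes P\mapsto(\ad v)\circ P .
\]
Let $\cG$ be the preimage under $\beta$ of the operators of order zero. We put $\cE=\cG(-1)$, and denote by $\chi\colon\cE\to\cB$ the map induced by $\beta$.

\begin{lemma}\label{lem:koszul}
The filtration of $\cE$ by the order has the quotients $\cH\otimes\cB(j)$, $j\ge0$. On its first term $\cH\otimes\cB$, the map $\chi$ is given by
\begin{equation}\label{eq:chi}
\chi\Bigl(\sum_v v\otimes g_v\Bigr)=-2\sum_v v'g_v .
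\end{equation}
The Koszul complex $\cdots\to\Lambda^2_{\cB}\cE\to\cE\to\cB$ of $\chi$ is a resolution of $\cB/\cB_{>0}=\cO$.
\end{lemma}

\begin{proof}
Fix $x\in X$. By \eqref{eq:adlocal}, for $P_y\in B_x[\partial_x]$ we have
\[
\beta\Bigl(\sum_{y\in X}y\otimes xP_y\Bigr)=x\Bigl(\partial_x\circ\Bigl(P_x+\sum_{y\ne x}y_0P_y\Bigr)-2\sum_{y\ne x}y_1P_y\Bigr).
\]
Every element of $B_x[\partial_x]$ is uniquely of the form $\partial_x\circ Q+g$ with $g\in B_x$, and for $y_1\partial_x^{\,j}$ we have $g=(-1)^jy_{j+1}$. Hence each choice of the operators $P_y$, $y\ne x$, extends to exactly one section of $\cG$. Taking one of them equal to $\partial_x^{\,j}$ and the others equal to zero, we obtain a basis of $\cG(U_x)$ over $B_x$. The basis element indexed by $(y,j)$ has order $j$ and leading coefficient $(y-y_0x)\otimes x^{j+1}$, which proves the first claim. Its image under $\beta$ is $\pm2xy_{j+1}$. Thus on $U_x$ our complex is the Koszul complex of the variables $y_{j+1}$, which proves the last claim. Finally, if $\sum vg_v=0$, then $\sum(vg_v'-v'g_v)=-2\sum v'g_v$, which is \eqref{eq:chi}.
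\end{proof}

For $p\ge2$, let $\cZ_p$ be the image of $\Lambda^p_{\cB}\cE\to\Lambda^{p-1}_{\cB}\cE$. In particular, $\cZ_2=\ker\chi$.

\begin{proposition}\label{prop:regular}
The sheaf $\cB$ is $1$-regular, and the sheaves $\cZ_p$ are $2$-regular.
\end{proposition}

\begin{proof}
We argue by induction on the degree $c$, the case $c=0$ being clear. Let $c>0$. For $p\ge1$, the component of degree $c$ of $\Lambda^p_{\cB}\cE$ has a finite filtration with quotients
\begin{equation}\label{eq:pieces}
\cB_{c'}\otimes\bigotimes_{j\ge0}\Lambda^{p_j}(\cH(j)),\qquad c'<c,\quad\sum_j p_j=p .
\end{equation}
By \eqref{eq:tensor} and the induction hypothesis, these sheaves are $2$-regular, and they are $1$-regular if $p_0=0$. The Koszul resolution now shows that each $\cZ_p$ is $2$-regular in degree $c$.

Let $i>0$, and consider the maps
\[
H^{i-1}(\cB_{c-1}(2-i))\to H^i(\cH\otimes\cB_{c-1}(1-i))\to H^i(\cE_c(1-i))\to H^i(\cB_c(1-i)),
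\]
the first of which is the connecting map of $0\to\cH\to V\otimes\cO\to\cO(1)\to0$. All three are surjective, since, respectively, $\cB_{c-1}$ is $1$-regular, $\cE_c/(\cH\otimes\cB_{c-1})$ is $1$-regular, and $\cZ_2$ is $2$-regular in degree $c$. For $i\ge2$ the source vanishes, and we are done.

For $i=1$ we show that the composite is zero. A section $a$ of $\cB_{c-1}(1)$ lifts to $x\otimes a/x$ on $U_x$. By \eqref{eq:chi}, its image is the class of the \v Cech cocycle
\[
\chi\Bigl(x\otimes\frac ax-y\otimes\frac ay\Bigr)=-2\,\frac{x'a}{x}+2\,\frac{y'a}{y}=2\,\frac{[x,a]}{x}-2\,\frac{[y,a]}{y}.
\]
This is a coboundary, because $[x,a]/x\in B_x$.
\end{proof}

In characteristic zero, the first equality below is a form of the main theorem of \cite{DMS}.

\begin{corollary}\label{cor:sections}
We have $\Gamma_1=W$, and $\Gamma_{m+1}=V\cdot\Gamma_m$ for $m\ge1$. Moreover, the following modules are skew-generated:
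\begin{enumerate}
\item the component of degree $n\le d$ of the kernel of the product $V\otimes\Gamma_m\to\Gamma_{m+1}$, for $m\ge1$;
\item the component of degree $n$ of the kernel of the bracket $V\otimes W\to W$, for $3\le n\le d$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $m\ge1$ we have $H^1(\cZ_2(m))=0$, so the map
\begin{equation}\label{eq:onto}
H^0(\cE(m))\to H^0(\cB_{>0}(m))
\end{equation}
is surjective. Hence an element $a\in\Gamma_1$ of degree greater than one equals $\sum_v(\ad v)\circ P_v$ with $P_v\in H^0(\cD)$. Applying this operator to $1$, we get $a=\sum_v[v,P_v(1)]$, where the elements $P_v(1)\in\Gamma_1$ have smaller degree. By induction, $\Gamma_1=W$.

Next, $H^1(\cH\otimes\cB(m))=0$ for $m\ge1$ by \eqref{eq:tensor}. So $V\otimes\Gamma_m\to\Gamma_{m+1}$ is surjective. Its kernel is $H^0(\cH\otimes\cB(m))$, and Lemma~\ref{lem:skew} gives (1).

To prove (2), suppose that $\sum_v[v,a_v]=0$, with $a_v\in W$ of degree $n-1$. Then $\beta(\sum v\otimes a_v)=w\partial$, where $w=\sum va_v\in H^0(\cB_{n-2}(2))$. By \eqref{eq:onto}, there is $G\in H^0(\cG(1))$ with $\beta(G)=w$. The element $\sum v\otimes a_v-G\circ\partial$ is a global section of $\ker\beta=\cZ_2(1)$, and its value at $1$ is $\sum v\otimes a_v$. Thus the module in (2) is a quotient of $H^0(\cZ_2(1))$. Since $H^1(\cZ_3(1))=0$, it is also a quotient of $H^0(\Lambda^2_{\cB}\cE(1))$.

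By \eqref{eq:pieces}, the sheaf $\Lambda^2_{\cB}\cE(1)$ is filtered by the sheaves
\[
\Lambda^2\cH\otimes\cB(2j+1)\quad(j\ge0),\qquad\cH\otimes\bigl(\cH\otimes\cB(i+j+1)\bigr)\quad(0\le i<j).
\]
Each has the form $\Lambda^a\cH\otimes\cM$ with $\cM$ $0$-regular. They have no $H^1$, so their spaces of sections filter $H^0(\Lambda^2_{\cB}\cE(1))$. In degree $n$ these spaces are skew-generated by Lemma~\ref{lem:skew}.
\end{proof}

\subsection{Products of Lie elements}

The next result extends \cite[Theorem~3.3]{DPWZ}, stated for $W$ in place of $L$, to odd characteristic. The last paragraph of the proof is the argument of \cite[Lemma~4.1]{DPWZ}.

\begin{proposition}\label{prop:products}
The homomorphism $I(W)\to\bk\{X\}$ is injective.
\end{proposition}

\begin{proof}
Write $I_m=I_m(W)$. The images of different $I_m$ are independent, because the degree of a monomial in the image of $I_m$ exceeds its number of derivatives by $m$. There is nothing to prove for $I_0$ and $I_1$. For $I_{m+1}$ with $m\ge1$, we use induction on the degree $n$, for all $m$ and $X$ at once, and assume that $d\ge n$.

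The relation $[x,a]\cdot b=a\cdot[x,b]-x\cdot[a,b]$ shows, by induction on the degree of $a$, that $I_{m+1}=V\cdot I_m$. In degree $n-1$ we have $I_m\cong\Gamma_m$, by the induction hypothesis and Corollary~\ref{cor:sections}. So the kernel of $I_{m+1}\to\bk\{X\}$ in degree $n$ is a quotient of the module in Corollary~\ref{cor:sections}(1). It is therefore enough to show that an element $u$ of this kernel which is linear in some letter $y$ is zero.

Such an element is a sum of products $a_1\cdots a_m\cdot(\ad b_1\cdots\ad b_j\,y)$ with $a_i,b_i\in W(X\setminus\{y\})$. Suppose that $u\ne0$, and choose such an expression in which the largest value $s$ of $j$ is as small as possible. Modulo products with $j<s$, a product with $j=s$ is symmetric in all of $a_1,\dots,a_m,b_1,\dots,b_s$, by the Jacobi identity and the relation $q(a_m,b_1,-)=0$. It even depends only on the class of $a_1\cdots a_mb_1\cdots b_s$ in $I_{m+s}$. For $s=0$ this is clear; for $s>0$ we place the two factors of $q$ in the positions of $a_m$ and $b_1$ and use the first relation of Lemma~\ref{lem:int}. The sum of these classes has degree $n-1$, and its image in $\bk\{X\}$ is the coefficient of $y^{(s)}$ in the image of $u$, which is zero. By induction the sum vanishes, contradicting the choice of $s$.
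\end{proof}

\subsection{A basis of identities}

We can now prove the main result of this section. The treatment of a skew identity follows the strategy of \cite[Section~5]{DPWZ}.

\begin{theorem}\label{thm:wronskian}
Over a field of characteristic different from two, $J=T$. In other words, every identity of the Wronskian bracket follows from the standard identity of degree five.
\end{theorem}

\begin{proof}
Clearly $J$ vanishes in degrees one and two. Let $n\ge3$, suppose that $J=T$ in degrees less than $n$ for all $X$, and let $d\ge n$. The bracket gives a surjection $V\otimes W_{n-1}\to(L/T)_n$, so $J_n/T_n$ is a quotient of the module in Corollary~\ref{cor:sections}(2). It therefore suffices to show that an element $u\in J_n$ which is linear and skew-symmetric in two letters $y,z$ belongs to $T$.

Let $\fl=L(X\setminus\{y,z\})$ and $U=U(\fl)$, acting on $L$ by the adjoint action. For $a\in\fl$ put $a_\lf=a\otimes1$ and $a_\rt=1\otimes a$, and for $P\in U$ let $P_+\in U\otimes U$ be its coproduct. Define
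\[
\pi\colon U\otimes U\to L/T,\qquad P\otimes Q\mapsto[Py,Qz].
\]
Its image contains all elements linear in $y$ and in $z$, and $\pi(P_+)=P[y,z]$. Transposing $y$ and $z$ corresponds to minus the flip of $U\otimes U$. So $u\equiv\pi(E)$ with $E$ flip-invariant and of degree $n-2$. Choose such an $E$ of the least possible order $m$ in the Poincar\'e--Birkhoff--Witt filtration, and let $\bar E\in S^m(\fl\oplus\fl)$ be its leading term.

Since $T$ is stable under substitutions, $\ker\pi$ is a flip-stable right ideal. The leading terms of its elements thus span a flip-stable ideal $K$ of $S(\fl\oplus\fl)$. If $\bar E\in K$, then we may subtract from $E$ a flip-invariant element of $\ker\pi$ and lower its order.

Consider the Segre surjection
\[
\sigma\colon S(\fl\oplus\fl)\to\bigoplus_{k}S^k(\fl)\otimes\bk[\xi,\eta]_k,\qquad a_\lf\mapsto a\otimes\xi,\quad a_\rt\mapsto a\otimes\eta .
\]
Its kernel is generated by the minors $b_\lf c_\rt-c_\lf b_\rt$, which change sign under the flip. So its flip-invariant elements lie in the ideal generated by the products $(a_\lf-a_\rt)(b_\lf c_\rt-c_\lf b_\rt)$, and these belong to $K$ by Lemma~\ref{lem:st}. After averaging over the flip, we see that a flip-invariant element lies in $K$ as soon as its image lies in $\sigma(K)$. The ideal $\sigma(K)$ contains $t\otimes\xi$ and $t\otimes\eta$ for $t\in T\cap\fl$. By Lemma~\ref{lem:st}, it also contains
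\begin{equation}\label{eq:symbols}
q(a,b,c)\otimes\bigl((\xi+\eta)^2+2\xi\eta\bigr)\qquad\text{and}\qquad e\cdot q(a,b,c)\otimes(\xi+\eta)^3
\end{equation}
for all $a,b,c,e\in\fl$.

Let $\mu\colon S(\fl)\to\bk\{X\}$ be the natural homomorphism. Expand $u$ as a differential polynomial, and write $\xi^i\eta^j$ for $y^{(i)}z^{(j)}$. The part of total order $m+1$ in $y,z$ is $(\eta-\xi)(\mu\otimes1)\sigma(\bar E)$. Since $u\in J$, it follows that
\[
\sigma(\bar E)\in\ker\mu\otimes\bk[\xi,\eta]^{S_2}.
\]
By Proposition~\ref{prop:products} and the induction hypothesis, in degree $n-2$ the ideal $\ker\mu$ agrees with the ideal generated by $T\cap\fl$ and the elements $q(a,b,c)$. The quotient of $\bk[\xi,\eta]^{S_2}$ by the two polynomials in \eqref{eq:symbols} is $\bk[\xi+\eta]/(\xi+\eta)^3$, which vanishes from degree three on. If $m\ge3$, we conclude that $\bar E\in K$, contrary to the choice of $m$.

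So $m\le2$. If $m=2$, the first element of \eqref{eq:symbols} allows us to arrange that $\sigma(\bar E)\in S^2(\fl)\otimes(\xi+\eta)^2$. Then, modulo $\ker\pi$, the element $E$ differs from a coproduct by a flip-invariant element of order at most one, and the latter is itself a coproduct. In all cases, therefore, $u\equiv P[y,z]$ modulo $T$ for some $P\in U$ of degree $n-2$.

The element $P$ acts on $\bk\{X\}$ as a differential operator with coefficients in $\bk\{X\setminus\{y,z\}\}$. It annihilates $[y,z]$, whose derivatives are linearly independent over that ring. So this operator is zero, and $Py\in J_{n-1}=T_{n-1}$. Substituting $[y,z]$ for $y$, we obtain $u\in T$.
\end{proof}

\begin{corollary}\label{cor:rings}
Let $R$ be a commutative ring containing $\frac12$, let $L_R$ be the free Lie $R$-algebra on $X$, and let $T_R$ be its verbal ideal generated by $\st_5$. Then $L_R/T_R$ is a free $R$-module and embeds into $R\{X\}$.
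\end{corollary}

\begin{proof}
Over $\mathbb{Z}[\frac12]$, each multihomogeneous component of $L/T\to\mathbb{Z}[\frac12]\{X\}$ is a map from a finitely generated module to a free one. By Theorem~\ref{thm:wronskian}, it is injective modulo every odd prime. A nonzero torsion summand of the source would map to zero and survive modulo some prime, so the source is free. Injectivity modulo every prime then makes the map split injective, and this property is preserved by base change.
\end{proof}

\section{Commutator algebras of anti-pre-Lie algebras}\label{sec:apl}

In this section, we determine the kernel of $\kappa$, and then turn to the Lie subalgebras of anti-pre-Lie algebras. Both results rest on one identity relating the commutator to the symmetric product $a\bullet b=a\circ b+b\circ a$.

\subsection{Lie elements in the anti-pre-Lie operad}

\begin{lemma}\label{lem:polar}
Let $A$ be an anti-pre-Lie algebra over a commutative ring containing $\frac12$. The product $\bullet$ factors through $I_2(A,[-,-])$, and
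\begin{equation}\label{eq:polar}
3[[a,b],c]+[a,b]\bullet c+2a\circ(b\bullet c)-2b\circ(a\bullet c)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The cyclic sum of \eqref{eq:AP1}, together with \eqref{eq:AP2}, gives $\cyc a\circ[b,c]=0$. Hence $\cyc a\bullet[b,c]=0$. Substituting $2b\circ c=b\bullet c+[b,c]$ and $2a\circ c=a\bullet c+[a,c]$ into \eqref{eq:AP1}, we obtain
\[
a\circ(b\bullet c)-b\circ(a\bullet c)=c\circ[a,b]-2[a,b]\circ c .
\]
Twice the right-hand side equals $-[a,b]\bullet c-3[[a,b],c]$.
\end{proof}

\begin{theorem}\label{thm:kernel}
Let $R$ be a commutative ring containing $\frac12$. For every set of generators, the kernel of the homomorphism from the free Lie $R$-algebra to the free anti-pre-Lie $R$-algebra is the verbal ideal generated by $3\,\st_5$. In particular, the kernel of $\kappa\colon\Lie\to\AntiPL$ over $R$ is the operadic ideal generated by $3\,\st_5$.
\end{theorem}

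\begin{proof}
We may assume that the set of generators is finite. Substitute $a=x_1$, $b=x_2$, $c=[[x_3,x_4],x_5]$ into \eqref{eq:polar} and apply $\Alt_4$. The last two terms vanish by the first relation of Lemma~\ref{lem:int}, and the second term vanishes by its third relation. The first term becomes $12\,\st_5$. So the kernel contains $3T_R$; compare \cite[Appendix~A]{BDLW}.

Conversely, the product \eqref{eq:model} on $R\{X\}$ and Corollary~\ref{cor:rings} show that the kernel is contained in $T_R$. As observed in \cite[Remark~2.9]{BDLW}, a Lie algebra annihilated by $3$ is the commutator algebra of an anti-pre-Lie product; one may take $a\circ b=-[a,b]$. Applying this to $L_R/3L_R$, we see that the kernel is contained in $3L_R$. Finally, $T_R$ is a direct summand of $L_R$ by Corollary~\ref{cor:rings}, so $T_R\cap3L_R=3T_R$. The statement about operads is the multilinear part of what we have proved.
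\end{proof}

\begin{corollary}
Over any field of characteristic other than two and three, the image of $\Lie(n)$ in $\AntiPL(n)$ has dimension equal to the number of permutations in $S_n$ with $n-1$ inversions.
\end{corollary}

\begin{proof}
The image is the multilinear part of $L/T$. By Corollary~\ref{cor:rings}, its dimension is the same as over $\mathbb{Q}$, where the formula for the multilinear part of $W$ is Molev's theorem \cite[Theorem~1]{Molev}.
\end{proof}

\subsection{Lie subalgebras of anti-pre-Lie algebras}

Let us call a Lie algebra \emph{embeddable} if it is a subalgebra of the commutator algebra of some anti-pre-Lie algebra. In characteristic three every Lie algebra is embeddable. In the other characteristics we consider, embeddability cannot be tested on subalgebras with a bounded number of generators. Like \cite{DMS}, we use a quotient of a free algebra by two elements, a method that goes back to Cohn \cite{Cohn}. The statement is analogous to Sverchkov's theorem on special Jordan algebras \cite{Sverchkov}.

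\begin{theorem}\label{thm:embedding}
Let $\bk$ be a field of characteristic other than two and three. For every $N\ge1$, there is a finite-dimensional nilpotent Lie algebra $\fg$ of class at most seven such that
\begin{enumerate}
\item $\fg$ satisfies the standard identity of degree five, but is not embeddable;
\item every subalgebra of $\fg$ generated by $N$ elements embeds into a commutative differential algebra with the Wronskian bracket, and hence is embeddable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X=\{x_0,\dots,x_N,y,z_1,z_2,z_3\}$, and put
\[
\Delta=\det\bigl(z_i^{(j-1)}\bigr)_{1\le i,j\le3},\qquad f=\Delta',\qquad p=x_0^2+\dots+x_N^2 .
\]
For each $x\in X$ we have $\Delta=\det(\partial_x^{\,j-1}(z_i/x))$ and $f=x^{-1}\partial_x\Delta$. Thus $f\in\Gamma_{-1}$. By Corollary~\ref{cor:sections}, the elements
\[
r=fy^2,\qquad s=fp,\qquad c_i=fx_iy
\]
of degree five belong to $W$. Let $\fr$ be the ideal of $W$ generated by $r$, $s$ and all elements of degree at least eight. We take $\fg=W/\fr$, which satisfies the standard identity. Put
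\[
w=\sum_i[[x_i,y],c_i].
\]

\emph{Step 1: every homomorphism from $\fg$ to the commutator algebra of an anti-pre-Lie algebra annihilates $w$.} The following relations hold in $\bk\{X\}$, as one sees by expanding them:
\[
y\cdot c_i=x_i\cdot r,\qquad\sum_ix_i\cdot c_i=y\cdot s,\qquad3\sum_i[x_i,y]\cdot c_i=\sum_ix_i\cdot[x_i,r]-y\cdot[y,s].
\]
By Proposition~\ref{prop:products}, they hold in $I_2(W)$. By Lemma~\ref{lem:polar}, they hold for the images of the factors and the product $\bullet$. The images of $r$ and $s$ are zero, so the images of our elements satisfy
\[
y\bullet c_i=0,\qquad\sum_ix_i\bullet c_i=0,\qquad\sum_i[x_i,y]\bullet c_i=0 .
\]
Summing \eqref{eq:polar} over the triples $(x_i,y,c_i)$, we find that the image of $3w$ vanishes.

\emph{Step 2: $w\notin\fr$.} The ideal $\fr$ is graded by the degrees in the $x$'s, in $y$ and in the $z$'s. If it contained $w$, then $w$ would be a linear combination of the elements $[x_i,[x_j,r]]$ and $[y,[y,s]]$. Consider the homomorphism of differential algebras to $\bk\{x,y\}[t]$, $t'=1$, which fixes $y$, sends $x_0$ to $x$ and the other $x_i$ to zero, and sends $z_1,z_2,z_3$ to $1,t,t^3/6$. It sends $f$ to $1$, so we would get
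\[
[[x,y],xy]=\lambda[x,[x,y^2]]+\nu[y,[y,x^2]]
\]
for some $\lambda,\nu\in\bk$. The coefficients of $x^2(y')^2$, $x^2yy''$ and $xx'yy'$ give
\[
1=2\lambda+\nu,\qquad-1=2\lambda-\nu,\qquad0=-2\lambda-2\nu,
\]
which is impossible. Steps 1 and 2 prove (1).

\emph{Step 3: subalgebras.} Any $N$ elements of $\fg$ lie in $\fh/\fr$, where
\[
\fh=V_0\oplus W_{\ge2}
\]
and $V_0$ is spanned by $y,z_1,z_2,z_3$ and a proper subspace of $\langle x_0,\dots,x_N\rangle$. Since $p$ has rank $N+1$, we have $p\notin S^2V_0$. If $rq_1+sq_2=0$ with $q_1,q_2\in S^2V$, then $y^2q_1=-pq_2$, so $q_1$ is a scalar multiple of $p$. Therefore
\begin{equation}\label{eq:nosyz}
rq_1+sq_2=0,\quad q_1,q_2\in S^2V_0\qquad\Longrightarrow\qquad q_1=q_2=0 .
\end{equation}
Let $C\subset\bk\{X\}$ be the unital differential subalgebra generated by $\fh$, and let $\mathfrak{a}$ be the differential ideal of $C$ generated by $\fr$. We shall show that $\mathfrak{a}\cap\fh=\fr$. Then $\fh/\fr$ embeds into $C/\mathfrak{a}$, which proves (2).

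Let $u\in\mathfrak{a}\cap\fh$ be homogeneous; we may assume that its degree is at most seven. In each monomial of an element of $W$, the number of derivatives is one less than the degree. Hence $u$ is a linear combination of products
\[
g^{(j)}h_1^{(j_1)}\cdots h_l^{(j_l)},\qquad j+j_1+\dots+j_l=l,
\]
with homogeneous $g\in\fr$ and $h_i\in\fh$. Since $g$ has degree at least five, we have $l\le2$, and $l=2$ occurs only with $g\in\langle r,s\rangle$ and $h_1,h_2\in V_0$. We simplify these products using the identities
\begin{align*}
g'h&=[h,g]+gh', & g'h_1'h_2&=[h_2,g]h_1'+gh_1'h_2',\\
g''h_1h_2&=[h_2,g]'h_1+gh_1h_2'', & gh_1''h_2-gh_1h_2''&=g[h_2,h_1]'.
\end{align*}
After subtracting from $u$ an element of $\fr$, we obtain
\[
u=\sum_kg_kh_k'+r\,\alpha(q_1)+s\,\alpha(q_2)+r\,\gamma(q_3)+s\,\gamma(q_4),
\]
where $g_k\in\fr$, $h_k\in\fh$ and $q_i\in S^2V_0$, and where $\alpha$ and $\gamma$ are the linear maps on $S^2V_0$ given by $\alpha(ab)=a''b+ab''$ and $\gamma(ab)=a'b'$.

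For $k\ge0$, define a derivation $\delta_k$ of $\bk\{X\}$ by
\[
\delta_k(x^{(j)})=\Bigl(\binom j{k+1}-\binom jk\Bigr)x^{(j-k)},\qquad x\in X,
\]
the value being zero for $j<k$. Pascal's rule gives $[\delta_k,\partial]=\delta_{k-1}$ for $k\ge1$, and $\delta_0$ acts on $W$ by $-1$. By induction on the degree, every $h\in W$ satisfies
\[
\delta_1h=\delta_2h=0,\qquad\delta_1h'=-h,\qquad\delta_2h'=0 .
\]
Also, $\delta_2v''=-v$ for $v\in V$. Since $u\in W$, we have $0=\delta_2u=-2(rq_1+sq_2)$, so $q_1=q_2=0$ by \eqref{eq:nosyz}. Next, $0=\delta_1^2u=2(rq_3+sq_4)$, so $q_3=q_4=0$. Finally, $0=\delta_1u=-\sum g_kh_k$. Differentiating this relation, we conclude that
\[
u=\sum_kg_kh_k'=\frac12\sum_k[g_k,h_k]\in\fr .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:quasi}
Over a field of characteristic other than two and three, the embeddable Lie algebras cannot be characterised by a system of quasi-identities, or of any universal sentences, in finitely many variables. The same holds for Lie subalgebras of Novikov algebras, and for Lie algebras that embed into a commutative differential algebra with the Wronskian bracket.
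\end{corollary}

\begin{proof}
A universal sentence in $N$ variables holds in an algebra if it holds in all its $N$-generated subalgebras. By Theorem~\ref{thm:embedding}, it thus suffices to check that each of the three classes lies between the last one and the first one. The Wronskian bracket is the commutator of the Novikov product $ab'$. The commutator of a Novikov product $\star$ is also the commutator of the anti-pre-Lie product $-a\star b-2b\star a$ \cite[Propositions~3.3, 3.5, 3.6]{LiuBai}.
\end{proof}

\section{Open questions}\label{sec:open}

We end with two problems that our methods do not settle.

\subsection{Characteristic two}

The assumption on $2$ in Theorem~\ref{thm:kernel} cannot be dropped. In characteristic two, \eqref{eq:AP1} and the identity $\cyc a\circ[b,c]=0$ give
\[
[[x_1,x_2],[x_3,x_4]]+[[x_1,x_3],[x_2,x_4]]+[[x_1,x_4],[x_2,x_3]]=\sum_{\sigma\in S_4}x_{\sigma(1)}\circ(x_{\sigma(2)}\circ(x_{\sigma(3)}\circ x_{\sigma(4)}))=0,
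\]
so $\kappa$ already has a kernel in arity four. We do not know whether the kernel is finitely generated in this case, nor whether it coincides with the ideal of identities of the Wronskian bracket.

\subsection{Criteria for embeddability}

Corollary~\ref{cor:quasi} leaves room for a criterion in unboundedly many variables. It would be interesting to find an explicit one, and to decide whether every embeddable Lie algebra in characteristic zero embeds into a Novikov algebra.

\appendix

\section{Computations in Lie algebras}\label{app}

This appendix verifies the formulas used above. The first two relations of the following lemma are \cite[Eq.~(5)]{DPWZ}.

\begin{lemma}\label{lem:int}
Let $\fg$ be a Lie algebra over a commutative ring containing $\frac12$. In $I_2(\fg)$ we have
\[
\cyc a\cdot[[b,c],u]=0,\qquad\cyc[a,b]\cdot[c,u]=0,\qquad\Alt_4\bigl([x_1,x_2]\cdot[[x_3,x_4],x_5]\bigr)=0 .
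\]
\end{lemma}

\begin{proof}
Denote the first two left-hand sides by $\Sigma_1$ and $\Sigma_2$. The Jacobi identity gives
\[
\cyc q(a,b,[c,u])=\Sigma_1+\Sigma_2,\qquad\cyc q(a,[b,c],u)=\Sigma_1-\Sigma_2,
\]
so both vanish. In particular, $\Alt_4([x_1,x_2]\cdot[x_3,x_4])=0$. The derivation $\ad x_5$ of $S(\fg)$ preserves the span of the elements $q(a,b,c)$, so it acts on $I(\fg)$. Applying it to the last equality gives $-2$ times the third left-hand side.
\end{proof}

In the next lemma we use the notation of the proof of Theorem~\ref{thm:wronskian}.

\begin{lemma}\label{lem:st}
For $a,b,c,e\in\fl$, the ideal $K$ contains $(a_\lf-a_\rt)(b_\lf c_\rt-c_\lf b_\rt)$, and $\sigma(K)$ contains the two elements \eqref{eq:symbols}.
\end{lemma}

\begin{proof}
Put $\{u,v\}=\ad u\ad v+\ad v\ad u$. Grouping the terms of the standard polynomial, we have
\[
\st_5(x_1,x_2,x_3,x_4;x_5)=\bigl(\{[x_1,x_2],[x_3,x_4]\}-\{[x_1,x_3],[x_2,x_4]\}+\{[x_1,x_4],[x_2,x_3]\}\bigr)x_5 .
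\]
For $\st_5(b,c,y,z;a)$, the three summands are the images under $\pi$ of
\[
-[b,c]_+a_+-[[b,c],a]_+,\qquad(a_\rt-a_\lf)b_\lf c_\rt,\qquad(a_\lf-a_\rt)c_\lf b_\rt .
\]
Therefore $\ker\pi$ contains
\[
\rho(a,b,c)=(a_\lf-a_\rt)(b_\lf c_\rt-c_\lf b_\rt)+[b,c]_+a_++[[b,c],a]_+ ,
\]
whose leading term gives the first claim. In the cyclic sum, the terms of order three combine into commutators:
\[
\cyc\rho(a,b,c)=\cyc\bigl([a,b]_\lf c_\rt+c_\lf[a,b]_\rt+[a,b]_+c_+\bigr).
\]
The map $\sigma$ sends the leading term of this element to the first element of \eqref{eq:symbols}. Finally, the same grouping gives
\[
\st_5(a,b,c,y;e)=-\tau y,\qquad\tau=\cyc\bigl([a,b]\,e\,c+[[a,b],e]\,c\bigr)\in U .
\]
Substituting $[y,z]$ for $y$, we see that $\tau_+\in\ker\pi$. The map $\sigma$ sends its leading term to the second element of \eqref{eq:symbols}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDLW}
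C. Bai, V. Dotsenko, G. Liu, and H. Wang.
``The operad of anti-pre-Lie algebras and its Lie elements''.
arXiv: \texttt{2610.15858}.

\bibitem{Cohn}
P. M. Cohn.
``On homomorphic images of special Jordan algebras''.
In: \emph{Canad. J. Math.} 6 (1954), pp.~253--264.

\bibitem{DMS}
V. Dotsenko, F. Mashurov, and B. Sartayev.
``Invariant operations on vector fields on the line are Lie polynomials''.
arXiv: \texttt{2611.11900}.

\bibitem{DPWZ}
V. Dotsenko, A. Petukhov, H. Wang, and B. Zhang.
``Lie and weak identities of polynomial vector fields on the line''.
arXiv: \texttt{2612.49046}.

\bibitem{DZ}
A. Dzhumadil'daev and P. Zusmanovich.
``Commutative $2$-cocycles on Lie algebras''.
In: \emph{J. Algebra} 324.4 (2010), pp.~732--748.

\bibitem{Filippov}
V. T. Filippov.
``On Lie algebras that satisfy an identity of degree 5''.
In: \emph{Algebra i Logika} 34.6 (1995), pp.~681--705.

\bibitem{Jantzen}
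J. C. Jantzen.
\emph{Representations of algebraic groups}.
Second edition. Mathematical Surveys and Monographs 107.
American Mathematical Society, Providence, RI, 2003.

\bibitem{LiuBai}
G. Liu and C. Bai.
``Anti-pre-Lie algebras, Novikov algebras and commutative 2-cocycles on Lie algebras''.
In: \emph{J. Algebra} 609 (2022), pp.~337--379.

\bibitem{Molev}
A. I. Molev.
``The algebraic structure of the Lie algebra of vector fields on the line''.
In: \emph{Mat. Sb. (N.S.)} 134 (176).1 (1987), pp.~82--92.

\bibitem{Mumford}
D. Mumford.
\emph{Lectures on curves on an algebraic surface}.
Annals of Mathematics Studies 59.
Princeton University Press, Princeton, NJ, 1966.

\bibitem{Sverchkov}
S. R. Sverchkov.
``A quasivariety of special Jordan algebras''.
In: \emph{Algebra i Logika} 22.5 (1983), pp.~563--573.

\end{thebibliography}

\end{document}
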